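# Parity ordering of hidden-charm pentaquarks from QCD sum rules with all local currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study QCD sum rules for $uudc\bar c$ pentaquarks using every derivative-free local current, with arbitrary mixing. We obtain the full correlation matrix in closed form at finite charm mass, including the quark, gluon and mixed condensates. We find that a) there are exactly 52, 55 and 17 independent spinor, vector-spinor and tensor-spinor currents; b) in the coordinate-space sum rule, for each of $J=1/2,3/2,5/2$, every positive-parity current gives a higher effective mass than one explicit negative-parity current, and we bound the gap from below; c) in the Borel sum rule with exact spin-parity projection and quark condensate terms, every $5/2^+$ current gives a higher mass than a $5/2^-$ current with the same normalization and pole strength. In these sum rules the ordering previously found for selected currents of spin $1/2$ and $3/2$ holds for all currents, and the one found for spin $5/2$ is reversed. We do not improve the absolute masses.

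## 1 Introduction

Multiquark spectroscopy has grown rapidly since the observation of the $X(3872)$ [1]. LHCb reported the $P_c(4380)$ and $P_c(4450)$ with a preference for opposite parities [2]. It later resolved the second peak into the $P_c(4440)$ and $P_c(4457)$ and found the $P_c(4312)$ [3]. These states have been described as molecules [4] and as compact diquark systems [5], and their parities help to distinguish such pictures.

Chen, Cui, Chen, Liu, Steele and Zhu [6] listed several hundred local currents and computed sum rules for a selection of them. Positive parity came out heavier for spins $1/2$ and $3/2$. For spin $5/2$, a tuned mixture gave a $5/2^+$ mass of 4.47 GeV, below their $5/2^-$ masses of 4.5–4.6 GeV. With other mixtures, Xiang et al. [7] obtained 4.40 GeV for both parities of spin $3/2$. They found 4.50 GeV for $5/2^+$ and 4.43 GeV for $5/2^-$, with errors near 0.25 GeV, which left the ordering open.

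Later studies separated the parities and reached dimension 13 [8], used color-octet currents [9], and included radiative corrections [10]. Pairwise mixing has been scanned for systems with more heavy quarks [11]. To our knowledge, all analyses of $uudc\bar c$ use selected currents, and even finding all the independent ones has been regarded as difficult [12].

Here we remove that selection. We borrow several known ideas: complete sets of local sources, used for the $\Theta^+$ on the lattice [13]; the basis of upper and lower Dirac components [14]; the variational method [15]; coordinate-space sum rules [16]; parity projection [17]; and the color-spin operator [18].

Section 2 classifies the currents. Section 3 gives their correlation matrix and treats the Borel sum rules of spin $5/2$. Section 4 treats all spins with the gluonic terms included, and Section 5 discusses the results. Two appendices contain auxiliary inequalities.

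## 2 Local pentaquark currents

Let $\phi_1,\phi_2,\phi_3$ be light quark fields, $\phi_4=c$ and $\phi_5=C\bar c^{\,T}$. A local current is
$$J_v=v^\dagger(\phi_1\otimes\cdots\otimes\phi_5),$$
where the tensor $v$ is a color singlet and is antisymmetric in the first three lines. We write $\beta=\gamma^0$. Parity acts as $-\beta_1\beta_2\beta_3\beta_4\beta_5$.

Let $\mathcal D=(\mathbb C^4)^{\otimes5}$ be the space of Dirac indices, and let $\mathcal D_s$ be its subspace symmetric in the first two indices.

**Theorem 1.** *The currents*
$$\xi=[\epsilon^{abc}u_{a\alpha}d_{b\beta}c_{c\gamma}][\bar c_{d\delta}u_{d\epsilon}],\qquad 
\psi=[\epsilon^{abc}u_{a\alpha}u_{b\beta}c_{c\gamma}][\bar c_{d\delta}d_{d\epsilon}]\quad(\alpha\le\beta)$$
*form a basis, with $1024+640=1664$ components. The subspaces of isospin $1/2$ and $3/2$ are isometric to $\mathcal D$ and $\mathcal D_s$. These isometries commute with every Dirac operator that is symmetric in the light lines.*

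*Proof.* The product $3^{\otimes4}\otimes\bar3$ contains three singlets. Let $\mathcal C_i$ contract the antiquark with light quark $i$, and the remaining quarks with $\epsilon$, in cyclic order. Their Gram matrix has diagonal entries 18 and off-diagonal entries $-6$, so they form a basis.

Take the flavors $(u,u,d)$. Exchanging the two $u$ quarks sends $\mathcal C_1$ to $-\mathcal C_2$ and $\mathcal C_3$ to $-\mathcal C_3$. Fermi statistics therefore identifies the $\mathcal C_1$ and $\mathcal C_2$ currents, and makes the $\mathcal C_3$ currents symmetric in two Dirac indices. It imposes nothing else, so $\xi$ and $\psi$ form a basis.

Under permutations of the light lines, color carries $[1^3]+[21]$. Flavor carries $[21]$ for $I=1/2$ and $[3]$ for $I=3/2$. Antisymmetry then leaves the Dirac symmetry types $[3]+2[21]+[1^3]$ and $[3]+[21]$, respectively. These are the multiplicities in $\mathcal D$ and $\mathcal D_s$, and Schur's lemma gives the isometries. ∎

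Three Dirac spinors decompose as $5(\frac12,0)+3(\frac12,1)+(\frac32,0)$ plus mirror images. A symmetric pair is $(1,0)+(0,1)+(\frac12,\frac12)$, and an antisymmetric pair is $2(0,0)+(\frac12,\frac12)$. Multiplying these gives Table 1.

**Table 1.** Numbers of independent currents. Each representation is combined with its mirror image.

| | $(\frac12,0)$ | $(\frac12,1)$ | $(\frac32,1)$ | $(\frac32,0)$ | $(\frac12,2)$ | $(\frac52,0)$ |
|---|---|---|---|---|---|---|
| $I=1/2$ | 35 | 35 | 10 | 14 | 5 | 1 |
| $I=3/2$ | 17 | 20 | 7 | 9 | 4 | 1 |

The first three columns are the types $J$, $J_\mu$ and $J_{\mu\nu}$ of Ref. [6], and the last three are absent there. That paper retained 71 spinor currents and estimated that at least a third were redundant. Exactly 19 are.

We call a choice of the five eigenvalues $\beta_i=\pm1$ a *pattern*. If a pattern has $k$ lower light components and $l$ lower charm components, its parity is $(-1)^{k+l+1}$. Currents with $k=l=0$ are called *S-wave* currents.

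## 3 QCD sum rule analyses

### 3.1 The correlation matrix

We work at leading order in $\alpha_s$, with massless light quarks, vacuum saturation and no $c\bar c$ annihilation. Write
$$m=m_c,\qquad \chi=-\langle\bar qq\rangle,\qquad G=\langle g_s^2GG\rangle,$$
and let $m_0^2\chi$ be the magnitude of the mixed condensate.

We use Euclidean space and the Fock–Schwinger gauge. Let $\Sigma=\boldsymbol\sigma\cdot\boldsymbol{\mathcal B}+\boldsymbol\alpha\cdot\boldsymbol{\mathcal E}$, with $g_sT^a$ absorbed in the fields. The standard charm propagator [19] is
$$S=mI_0+\tfrac12\hat xI_{-1}+m\Sigma I_1+\tfrac14\{\hat x,\Sigma\}I_0+\frac{G}{576}\big[m(16I_2-2x^2I_1)-x^2\hat xI_0\big],$$
where $\hat x=\gamma\cdot x$ and
$$I_n=\frac1{8\pi^2}\Big(\frac{|x|}{2m}\Big)^{n-1}K_{n-1}(m|x|).$$
For a light quark we set $m=0$ and replace the last term by $\frac{\chi}{12}(1-m_0^2x^2/16)$.

Fields on different lines are averaged with
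$$\langle \mathcal B^a_i\mathcal B^b_j\rangle=\langle \mathcal E^a_i\mathcal E^b_j\rangle=\frac{G}{96}\delta^{ab}\delta_{ij},\qquad
\langle \mathcal B^a_i\,q\bar q\rangle=\frac{m_0^2\chi}{192}T^a\sigma_i,\qquad
\langle \mathcal E^a_i\,q\bar q\rangle=\frac{m_0^2\chi}{192}T^a\alpha_i .$$
The fifth line has the charm propagator with color generators $-T^{aT}$.

Now put $x$ on the time axis at distance $t$, and define
$$z=mt,\quad Y=\frac{\pi^2\chi t^3}{6},\quad \delta=\frac{m_0^2t^2}{16},\quad y=Y(1-\delta),\quad g=\frac{Gt^4}{1536},\quad h=\frac{Y\delta}{4}.$$
With $K_n=K_n(z)$, the light and charm lines $S\beta$ become
$$\frac{1+y\beta+\frac14t^2\,\boldsymbol\sigma\cdot\boldsymbol{\mathcal B}}{2\pi^2t^3},\qquad
\frac{m^2}{4\pi^2t}\Big[u_\beta+\frac t{2m}\big((K_1+\beta K_0)\,\boldsymbol\sigma\cdot\boldsymbol{\mathcal B}+K_0\,\boldsymbol\alpha\cdot\boldsymbol{\mathcal E}\,\beta\big)\Big],$$
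where
$$u_\beta=K_2+\beta K_1+\frac{8g}{3z^2}\big[\beta(4K_1-zK_0)-zK_1\big].$$

Since $v$ is antisymmetric, the six Wick contractions are equal. Hence $\langle J_v(t)J_v^\dagger(0)\rangle=v^\dagger\Pi(t)v$, with
$$\Pi(t)=\frac{6}{(2\pi^2t^3)^3}\Big(\frac{m^2}{4\pi^2t}\Big)^2D^{1/2}(1+V)D^{1/2},\qquad 
D=u_{\beta_4}u_{\beta_5}\prod_{i=1}^3(1+y\beta_i). \tag{1}$$

The term $V=V_{\mathcal B}+V_{\mathcal E}$ describes gluon exchange between two lines. Put $\Omega_{ij}=(T_i\cdot T_j)(\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j)$ and $X_{ij}=(\gamma_5\beta)_i(\gamma_5\beta)_j$. Then
$$V_{\mathcal B}=\sum_{i<j\le3}a_{\beta_i\beta_j}\Omega_{ij}+\sum_{i\le3<j}b_{\beta_i\beta_j}\Omega_{ij}+c_{\beta_4\beta_5}\Omega_{45},\qquad
V_{\mathcal E}=e\sum_{i\le3<j}\Omega_{ij}X_{ij}+e'\,\Omega_{45}X_{45}. \tag{2}$$
The coefficients are
$$a_{\beta\beta'}=\frac{g+h(\beta+\beta')}{(1+y\beta)(1+y\beta')},\quad 
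b_{\beta\beta'}=\frac{g+h\beta}{1+y\beta}f_{\beta'},\quad 
c_{\beta\beta'}=gf_\beta f_{\beta'},\quad 
e=\frac{hf_0}{\sqrt{1-y^2}},\quad e'=gf_0^2, \tag{3}$$
with
$$f_\pm=\frac{2(K_1\pm K_0)}{z\,u_\pm},\qquad f_0=\frac{2K_0}{z\sqrt{u_+u_-}} .$$

Equation (1) contains all six types of term kept in Ref. [6], up to dimension eight. We leave it unexpanded, so it also contains some further products of the same condensates. The matrix $D$ is diagonal and has only twelve eigenvalues, labelled by $(k,l)$.

Two known results check the signs and factors. For a massless pseudoscalar pair $\Omega=4$, which gives the correction $1+Gt^4/384$ [16]. For Ioffe's nucleon current, a chirality flip carries the factor $y+4h=Y$. This reproduces the known absence of the dimension-five term for that current [20].

### 3.2 Borel sum rules

Let $x$ have length $r$, make an angle $\vartheta$ with the time axis, and have spatial direction $\mathbf n$. Covariance gives
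$$\Pi(x)=U\,\Pi(r)\,U,\qquad U=\exp\Big(\frac{i\vartheta}2\,\mathbf n\cdot\sum_i\boldsymbol\alpha_i\Big).$$
Define the spectral matrix by $\int d^3x\,\Pi(x)=\int d\omega\,\rho(\omega)e^{-\omega t}$. At zero momentum, spin and parity are projected exactly.

After averaging over $\mathbf n$, each matrix element is a finite sum of terms $r^{\kappa}\cos^j\!\vartheta\,K_\mu(mr)K_\nu(mr)$. For large $n$ and $N=n+\kappa+3$, the angular and radial integrals of such a term give
$$\int\frac{d\omega}{\omega^{n}}\rho(\omega)=\frac{\pi^{3/2}\,2^{N-3}\,\Gamma(\frac{n+j}2)}{m^N\,\Gamma(n)\,\Gamma(N)\,\Gamma(\frac{n+j+3}2)}\prod_{\pm,\pm}\Gamma\Big(\frac{N\pm\mu\pm\nu}2\Big). \tag{4}$$
Thus Eqs. (1)–(4) determine the spectral densities of all currents.

For a current of definite $J^P$ and a Borel mass $M_B$, put
$$F_v(s_0)=\int^{\sqrt{s_0}}d\omega\,e^{-\omega^2/M_B^2}\,v^\dagger\rho\,v .$$
This is the pole strength in the one-pole ansatz. Integrating by parts, the usual mass formula is
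$$M_v^2(s_0)=\frac{\int^{s_0}s\,dF_v}{F_v(s_0)}=s_0-\frac{\int^{s_0}F_v(s)\,ds}{F_v(s_0)}. \tag{5}$$

**Theorem 2.** *Keep the perturbative term and all powers of the quark condensate, with any $m,\chi,M_B>0$. For every $5/2^+$ current $v$ there is a $5/2^-$ current $\tilde v$ with the same isospin content, the same norm and the same massless free correlator, such that*
$$\tilde v^\dagger\rho(\omega)\tilde v>v^\dagger\rho(\omega)v\qquad\text{for all }\omega>2m .$$
*Let $s_+$ be the first threshold at which $F_v$ reaches a given value $p>0$. Then $F_{\tilde v}$ reaches $p$ at some $s_-<s_+$, and $M_{\tilde v}(s_-)<M_v(s_+)$.*

*Proof.* The matrix $\rho$ is a convolution of five single-line spectral functions. Each is $E+\boldsymbol\alpha\cdot\mathbf p+\beta m_i$ times the positive on-shell measure. A light line has the additional term $\frac\chi{12}\beta\,\delta^4(p)$. These operators do not act on color or flavor. By Theorem 1 we may treat each isospin separately and regard $v$ as a vector in $\mathcal D$ or $\mathcal D_s$.

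Take $J_z=5/2$. All five spins then point up, and the transverse momenta drop out of the matrix element. In the chirality basis the two line matrices are
$$\begin{pmatrix}E+p_z&m_i\\ m_i&E-p_z\end{pmatrix},\qquad \frac\chi{12}\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
All their entries are non-negative. Hence $\rho_{AA'}\ge0$, where $A$ and $A'$ label the 32 chirality assignments.

Let $\bar A$ be $A$ with every chirality reversed. Positive parity means $v_{\bar A}=-v_A$. As in the Perron–Frobenius argument, set $\tilde v_A=|v_A|$. This current has negative parity, and it lies in $\mathcal D_s$ if $v$ does. Its norm and massless free correlator are unchanged, because both are diagonal in this basis. Moreover,
$$\tilde v^\dagger\rho\,\tilde v-v^\dagger\rho\,v\ \ge\ 2\sum_A\rho_{A\bar A}|v_A|^2>0,$$
since $\rho_{A\bar A}$ is $\chi^3m^2$ times a positive two-body phase space.

It follows that $F_{\tilde v}>F_v$ and $s_-<s_+$. Equation (5) then gives
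$$p\,\big[M_v^2(s_+)-M_{\tilde v}^2(s_-)\big]=\int^{s_-}(F_{\tilde v}-F_v)\,ds+\int_{s_-}^{s_+}(p-F_v)\,ds>0 .\qquad∎$$

The mixed and gluon condensates spoil the signs used in this proof, and lower spins have spin-flip matrix elements. We treat both in coordinate space.

## 4 Numerical analysis

We allow the inputs to take any values in the ranges of Ref. [6]:
$$\chi^{1/3}=0.24\pm0.01\ \text{GeV},\quad G=0.48\pm0.14\ \text{GeV}^4,\quad m=1.23\pm0.09\ \text{GeV},\quad m_0^2=0.8\ \text{GeV}^2. \tag{6}$$
We take $0<t\le2\ \text{GeV}^{-1}\simeq0.4$ fm. At the upper end, with central inputs, the factorized dimension-eight term $6Y^2\delta$ of an S-wave current is below 3% of $(1+y)^3$. All numbers below follow by hand from the displayed formulas.

### 4.1 Effective masses

Define
$$\mathcal M_v(t)=\frac2t\ln\frac{v^\dagger\Pi(t/2)v}{v^\dagger\Pi(t)v}. \tag{7}$$
This is the logarithmic derivative of the correlator, averaged over $[t/2,t]$. For the exact correlator it bounds from above the lowest mass coupled to the current, so minimizing it over $v$ is the variational method.

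The matrix $\Pi(t)$ is block diagonal in the spin and parity of the current. A hadron with the same $J^P$ contributes as $t^{-3/2}e^{-Mt}$. Any other hadron couples only through its momentum, which costs at least one more power of $1/(Mt)$.

Introduce
$$\lambda_q=\Big[\ln\frac{1+y}{1-y}\Big]_{t/2}^{t},\qquad \lambda_c=\Big[\ln\frac{u_+}{u_-}\Big]_{t/2}^{t},\qquad \Lambda=e^{-k\lambda_q-l\lambda_c}.$$
Let $\mathcal M_0$ be the S-wave effective mass at $V=0$, and put $w=D(t/2)^{1/2}v$. Equation (1) gives
$$e^{-(\mathcal M_v-\mathcal M_0)t/2}=\frac{w^\dagger\Lambda^{1/2}[1+V(t)]\Lambda^{1/2}w}{w^\dagger[1+V(t/2)]w}. \tag{8}$$

At $V=0$ the variational problem is solved exactly. Its levels are
$$\mathcal M=\mathcal M_0+\frac2t(k\lambda_q+l\lambda_c). \tag{9}$$
Appendix B shows that, with $Y=Y(t)$,
$$\lambda_q\ge\lambda\equiv1.36\,Y,\qquad \lambda_c\ge\lambda+0.83\,Y. \tag{10}$$
Positive parity requires $k+l$ to be odd, so it lies higher in Eq. (9). We now show that gluon exchange cannot close this gap.

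### 4.2 The parity gap

We compare with the following S-wave currents, all of isospin $1/2$.

- For $J=1/2$ and $3/2$, $v_J$ is a nucleon times a color-singlet $c\bar c$ pair of spin one. The expectation value of $V$ is $V_*=2a_{++}-\frac43c_{++}$.
- For $J=5/2$, $v_J$ is the unique such current. Both $qqq$ and $c\bar c$ are color octets, and $V_*=-\frac12a_{++}-3b_{++}+\frac16c_{++}$.

**Theorem 3.** *For all inputs (6) and all $0<t\le2\ \mathrm{GeV}^{-1}$, every positive-parity current $v$ of spin $J$ satisfies*
$$\mathcal M_v(t)-\mathcal M_{v_J}(t)\ \ge\ \begin{cases}1.2\,\chi t^2,&J=1/2,\ 3/2,\\[2pt] 2.4\,\chi t^2,&J=5/2.\end{cases}$$

*Proof.* We use the coefficient bounds of Table 2, derived in Appendix B.

**Table 2.** Upper bounds in units of $Y$.

| Range of $t$ in GeV$^{-1}$ | $\lvert a\rvert$ | $\lvert b\rvert$ | $c$ | $e$ | $e'$ |
|---|---|---|---|---|---|
| $t\le2$ | 0.144 | 0.057 | 0.019 | 0.033 | 0.017 |
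| $t\le1$ | 0.046 | 0.032 | 0.019 | 0.011 | 0.014 |

In addition, $a_{+-}\le0.042Y$ and $-0.025Y\le b_{-+}\le0.02Y$. The coefficients $b_{+-}$ and $c_{+-}$ obey half the tabulated bounds, and $Y\le0.2057$.

The positive-parity patterns fall into three classes:

- class L has $(k,l)=(1,0)$;
- class H has $(k,l)=(0,1)$;
- class R has $k+l\ge3$.

*Step 1: norms.* By Appendix A, the sum of $|\Omega_{ij}|$ is at most 6 over the light pairs, 13.6 over the light–charm pairs, and 4 for the charm pair. Therefore
$$\|V_{\mathcal B}\|\le1.72Y,\qquad \|V_{\mathcal E}\|\le W\equiv0.52Y,\qquad \|V(t/2)\|\le\eta\equiv Y/8 .$$
The last bound uses the second row of Table 2 and $Y(t/2)=Y/8$. In particular, $\Pi$ is positive definite.

*Step 2: the electric term.* Each $X_{ij}$ flips a charm line, so it never connects two patterns of class L. For any $\mu>0$,
$$2|w_1^\dagger\Omega w_2|\le\mu\,w_1^\dagger|\Omega|w_1+\mu^{-1}w_2^\dagger|\Omega|w_2 .$$
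Take $\mu=1/2$ when $w_1$ belongs to class L, and $\mu=1$ when neither vector does. Then $V_{\mathcal E}$ is bounded above by the diagonal operator equal to $W/2$ on L and $2W$ on H and R.

*Step 3: the magnetic term.* This term preserves patterns. In class L, let line 3 be the lower one. Then
$$V_{\mathcal B}=\big[a_{++}\Omega_{12}+a_{+-}(\Omega_{13}+\Omega_{23})+b_{++}(\Omega_{14}+\Omega_{24})\big]+\big[b_{++}(\Omega_{15}+\Omega_{25})+c_{++}\Omega_{45}\big]+b_{-+}(\Omega_{34}+\Omega_{35}).$$

Put $Z=a_{+-}+b_{++}$. By Eq. (A1), the first bracket is at most
$$2a_{++}+\max\Big(\tfrac32Z,\ \tfrac{19}6Z-\tfrac53a_{++}\Big).$$
The first entry of the maximum is below $0.15Y$. For the second we use $y\le0.1646$ and Eq. (B1), with $t$ in GeV$^{-1}$:
$$\tfrac{19}6Z-\tfrac53a_{++}\le2.03g-2.45h+\tfrac{19}6b_{++}\le(0.041t-0.0306t^2+0.181)Y\le0.195Y.$$

By Eq. (A2), the second bracket is at most $0.29Y$. If $b_{-+}<0$, the last term is at most $\frac73|b_{-+}|$. If $b_{-+}>0$, we include $\Omega_{35}$ in Eq. (A2), and the term adds at most $(2+\frac{29}{36})b_{-+}$. Both are below $0.06Y$. Hence
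$$V_{\mathcal B}\le2a_{++}+0.545Y\qquad\text{on L}.$$

In class H the three light lines are all upper. Two flavors cannot be totally antisymmetric, so color-spin cannot be totally symmetric. Appendix A then gives $\Omega_{12}+\Omega_{13}+\Omega_{23}\le2$. The sum of $\Omega$ between the light lines and either charm line is at most 6. Thus
$$V_{\mathcal B}\le2a_{++}+6(b_{++}+b_{+-})+4c_{+-}\le2a_{++}+0.56Y\qquad\text{on H}.$$
In class R we use $\|V_{\mathcal B}\|\le1.72Y$.

*Step 4: comparison.* Put $x_*=2a_{++}+0.81Y$. Steps 2 and 3 bound $V$ above by $x_*$ on L, by $x_*+0.83Y$ on H, and by $x_*+2\lambda$ on R.

By Eq. (10), the bound in each pattern is at most $x_*+d$, where $d=k\lambda_q+l\lambda_c-\lambda\ge0$. Since $1+x_*+d\le(1+x_*)e^d$, the numerator of Eq. (8) is at most $e^{-\lambda}(1+x_*)|w|^2$. The denominator is at least $(1-\eta)|w|^2$.

For $v_J$, the ratio (8) equals $[1+V_*(t)]/[1+V_*(t/2)]$. Taking logarithms, we obtain
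$$\frac t2(\mathcal M_v-\mathcal M_{v_J})\ge\lambda-\frac{x_*-V_*(t)}{1+V_*(t)}-\frac{\eta}{1-\eta}-V_*(t/2). \tag{11}$$
For $J=1/2$ and $3/2$, the right side is at least
$$(1.36-0.84-0.129-0.012)Y=0.379Y.$$

*Step 5: spin $5/2$.* Here $\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j=1$. Thus $\Omega$ takes the values $\frac13,-\frac23$ for two quarks and $\frac16,-\frac43$ for a quark and the antiquark. The constants 6, 13.6 and 4 of Step 1 become 2, 6 and $\frac43$, so
$$\|V_{\mathcal B}\|\le0.66Y,\qquad W=0.222Y,\qquad \eta=0.05Y.$$
On class L,
$$V_{\mathcal B}\le\tfrac13a_{++}+\tfrac23a_{+-}+b_{++}+\tfrac16c_{++}+2|b_{-+}|\le0.187Y.$$
Step 4 therefore applies with $x_*=0.30Y$. We have $V_*(t)\ge-0.243Y$ and $V_*(t/2)\le0.001Y$. The right side of Eq. (11) is then at least
$$(1.36-0.572-0.051-0.001)Y=0.736Y.$$

Substituting $Y=\pi^2\chi t^3/6$ proves both claims. ∎

For central inputs and $t=2\ \text{GeV}^{-1}$, we have $y(t)=0.1455$ and $y(t/2)=0.0216$. The gap in Eq. (9) is then 0.25 GeV. With gluon exchange included, Theorem 3 guarantees at least 0.06 GeV for $J=1/2,3/2$ and 0.13 GeV for $J=5/2$. These guarantees are conservative, since the proof bounds several noncommuting terms separately.

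## 5 Results and discussions

Our results apply to every derivative-free local $uudc\bar c$ current.

1. The independent currents are given by Theorem 1 and Table 1. Their correlation matrix is Eq. (1), and their spectral densities follow from Eq. (4).
2. For $J=1/2$ and $3/2$, no mixing brings a positive-parity effective mass down to the lowest negative-parity one. This extends the ordering of Ref. [6] from selected currents to all of them, in the coordinate-space sum rule.
3. For $J=5/2$, negative parity is also lower. Two different sum rules show this: the coordinate-space one with the gluonic terms, and the exactly projected Borel one with a continuum threshold. This is opposite to the ordering obtained in Ref. [6].

The positive-parity components of the tuned currents of Refs. [6, 7] are covered by Theorems 2 and 3. Those papers extract masses from the chirality-odd Dirac structure alone. That structure is a difference of the two parities and is not a positive form, so no variational principle constrains a mixing angle tuned with it. Their numbers therefore do not contradict our inequalities.

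The results have definite limits. Theorem 2 omits the gluonic condensates, and it compares thresholds at equal pole strength, which differs from fixing the percentage pole contribution. Theorem 3 has no continuum subtraction, and it separates hadrons of different $J^P$ only by powers of $1/(Mt)$. We have not proved the ordering for all currents in the Borel sum rule with every condensate included.

Both theorems concern the leading-order expansion, and neither is a theorem about the exact QCD spectrum. They give no new absolute masses and do not separate a resonance from the two-hadron continuum. Within these limits, the parity ordering no longer depends on a choice of currents, and it favors negative parity for the lowest pentaquark of each spin.

## Appendix A: Color-spin inequalities

For two quarks, in terms of the color and spin transpositions,
$$\Omega=P^cP^s-\tfrac12P^c-\tfrac13P^s+\tfrac16 .$$
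Its eigenvalues are $2,\frac13$ on states symmetric in color-spin, and $-\frac23,-1$ on antisymmetric states.

For three quarks, the sum of transpositions equals $3,0,-3$ on $[3],[21],[1^3]$. Call its values $\kappa_{cs},\kappa_c,\kappa_s$ in color-spin, color and spin. Then
$$\Omega_{12}+\Omega_{13}+\Omega_{23}=\kappa_{cs}-\tfrac12\kappa_c-\tfrac13\kappa_s+\tfrac12 .$$
On totally symmetric states, $\kappa_c=\kappa_s\ge0$. The sum is then at most $\frac72$, and $\Omega_{12}\ge\frac13$. On all other states the sum is at most 2, and $\Omega_{12}\ge-1$. The sum commutes with $\Omega_{12}$, so
$$\Omega_{1j}+\Omega_{2j}\le\min\big(\tfrac72-\Omega_{12},\ \tfrac{19}6\big),\qquad j=3,4. \tag{A1}$$

For a quark and the antiquark, $\Omega_{i5}=4$ on the color-spin singlet, whose projector we call $Q_i$. The other eigenvalues are $\frac16,-\frac12,-\frac43$. For $i\ne j$ we have $\|Q_iQ_j\|=\frac16$.

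For $x_i\ge0$, the norm of $\sum x_iQ_i$ equals that of the block matrix $(\sqrt{x_ix_j}\,Q_iQ_j)$. Replacing each block by its norm gives
$$\sum x_iQ_i\le\tfrac56\max x_i+\tfrac16\sum x_i .$$
Since $\Omega_{i5}\le\frac16+\frac{23}6Q_i$, it follows that
$$\sum x_i\Omega_{i5}\le\tfrac{29}{36}\sum x_i+\tfrac{115}{36}\max x_i. \tag{A2}$$
Likewise, $|\Omega_{i5}|\le\frac43+\frac83Q_i$ gives $\sum_{i\le3}|\Omega_{i5}|\le\frac{68}9$. Adding $\sum_{i\le3}|\Omega_{i4}|\le6$ gives the constant 13.6.

## Appendix B: Bounds on the coefficients

With $t\le2$ in GeV$^{-1}$, the inputs (6) give
$$Y\le0.02571t^3,\quad y\le0.1646,\quad z\ge1.14t,\quad \frac hY=\frac{t^2}{80},\quad 0.0086t\le\frac gY\le0.02017t. \tag{B1}$$
Also $\zeta\equiv g/z\le0.00284$, and $\zeta$ is proportional to $t^3$.

Yang and Chu [21] proved that, for all $z>0$,
$$1+\frac1{2z+1/2}<\frac{K_1}{K_0}<1+\frac1{2z}.$$
Put $R=K_0/K_1$ and $\mu_\pm=z(1\pm R)$. Then
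$$\frac{2z}{4z+3}<\mu_-<\frac z{2z+1}.$$

The recurrence $K_2=K_0+2K_1/z$ gives
$$\frac{z\,u_\pm}{K_1}=(2\pm\mu_\pm)(1+\varepsilon_\pm),\qquad \varepsilon_\pm=\frac{8\zeta}3\,\frac{\pm4-\mu_\pm}{2\pm\mu_\pm}.$$
Hence $-\frac83\zeta<\varepsilon_+<\frac{16}3\zeta$ and $-8\zeta<\varepsilon_-<-\frac{16}3\zeta$. Using $R<1$, $\mu_-<\frac12$ and $2+\mu_+\ge2R(1+z)$, we find
$$f_+\le\frac{2.05}{1+z},\qquad f_-\le\frac{1.025}{1+z},\qquad f_0^2\le\frac{1.38}{1+z}. \tag{B2}$$

Insert Eqs. (B1) and (B2) in Eq. (3). The resulting bounds on $|a|,|b|,e,e'$ increase with $t$, so we evaluate them at the endpoint. For $c$ we use $t/(1+1.14t)^2\le1/4.56$. This gives Table 2. The bounds on $b_{-+}$ follow from
$$0.0086t-t^2/80\le(g-h)/Y\le0.00814 .$$

For the light gap, $\delta\le0.2$ gives
$$\lambda_q\ge2[y(t)-y(t/2)]=2Y\big(\tfrac78-\tfrac{31}{32}\delta\big)\ge1.36Y.$$

For the charm gap, write
$$\frac{u_+}{u_-}=\Phi(z)\frac{1+\varepsilon_+}{1+\varepsilon_-},\qquad \Phi=1+\frac{2z}{2-\mu_-}.$$
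The factor containing $\varepsilon_\pm$ exceeds $1+\frac83\zeta$ at $t$ and is below $1+2\zeta$ at $t/2$. It therefore contributes positively to $\lambda_c$. The bounds on $\mu_-$ give
$$\frac{\Phi(z)}{\Phi(z/2)}>2-\frac{8z^2+21z+12}{6z^3+21z^2+27z+12}.$$
The right side increases with $z$. It exceeds $1+z/4$ for $z\le2.28$, because $12+25z+3z^2-6z^3>0$ there. Thus
$$\lambda_c\ge\ln(1+0.285t)\ge0.2255t\ge2.19Y,$$
which completes the proof of Eq. (10).

## References

1. S. K. Choi et al. (Belle), Phys. Rev. Lett. 91, 262001 (2003).
2. R. Aaij et al. (LHCb), Phys. Rev. Lett. 115, 072001 (2015).
3. R. Aaij et al. (LHCb), Phys. Rev. Lett. 122, 222001 (2019).
4. M.-Z. Liu et al., arXiv:1903.11560.
5. L. Maiani, A. D. Polosa, V. Riquer, Phys. Lett. B 749, 289 (2015).
6. H.-X. Chen, E.-L. Cui, W. Chen, X. Liu, T. G. Steele, S.-L. Zhu, arXiv:1602.02433.
7. J.-B. Xiang, H.-X. Chen, W. Chen, X.-B. Li, X.-Q. Yao, S.-L. Zhu, arXiv:1711.01545.
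8. Z.-G. Wang, arXiv:1508.01468 and arXiv:2509.05648; Z.-G. Wang, Y. Liu, arXiv:2603.10774.
9. A. Pimikov, H.-J. Lee, P. Zhang, arXiv:1908.04459.
10. R. M. Albuquerque, S. Narison, D. Rabetiarivony, Phys. Rev. D 103, 074015 (2021).
11. U. Özdem, arXiv:2611.12318.
12. H.-X. Chen, arXiv:2001.09563.
13. O. Jahn, J. W. Negele, D. Sigaev, arXiv:hep-lat/0509102.
14. S. Basak et al., Phys. Rev. D 72, 074501 (2005).
15. M. Lüscher, U. Wolff, Nucl. Phys. B 339, 222 (1990).
16. E. V. Shuryak, Rev. Mod. Phys. 65, 1 (1993).
17. D. Jido, N. Kodama, M. Oka, Phys. Rev. D 54, 4532 (1996).
18. R. L. Jaffe, Phys. Rev. D 15, 281 (1977).
19. L. J. Reinders, H. Rubinstein, S. Yazaki, Phys. Rep. 127, 1 (1985).
20. V. M. Belyaev, B. L. Ioffe, Sov. Phys. JETP 56, 493 (1982).
21. Z.-H. Yang, Y.-M. Chu, J. Inequal. Appl. 2017, 41 (2017).
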